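\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}{\mathsf{MC}}
\newcommand{\mct}{\mathsf{MC}_{\mathrm{tab}}}
\newcommand{\mcl}{\mathsf{MC}_{\mathrm{list}}}
\newcommand{\fpt}{\mathsf{FPT}}
\newcommand{\wone}{\mathsf{W[1]}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\athick}{\mathsf{athick}}
\newcommand{\hthick}{\mathsf{hthick}}
\newcommand{\adw}{\mathsf{adw}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\lay}{\mathrm{lay}}
\newcommand{\org}{\mathrm{org}}
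\newcommand{\pre}{\mathrm{pre}}

\title{The Tractability Frontier of Graph-Like\\ First-Order Query Sets of Unbounded Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen proved that model checking on a graph-like set of first-order sentences of bounded arity is fixed-parameter tractable, $\wone$-hard, or co-$\wone$-hard, and he identified the tractable sets. We remove the bound on the arity. For model checking in which every quantifier has its own range, we classify all graph-like sets, both when relations are given by truth tables and when they are given by lists of tuples. In each case the tractable sets are those on which a computable, weighted form of thickness is bounded. At bounded arity, neither the ranges nor the representation affects the complexity, and Chen's theorem is recovered. At unbounded arity the ranges are necessary: under a parameterized analogue of $\mathsf{coNP}\not\subseteq\mathsf{NP}/\mathrm{poly}$, the dichotomy is false without them.
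\end{abstract}

\section{Introduction}

First-order model checking asks whether a given sentence is true in a given finite structure. In database applications the sentence is small and the structure is large. One therefore wants to know which sets $\Phi$ of sentences can be evaluated in time $f(\phi)N^{O(1)}$, where $N$ is the size of the structure.

Chen~\cite{Chen} answered this question for sets that are \emph{graph-like}, that is, closed under a list of standard equivalences and under changing relation symbols. His theorem allows all connectives and quantifiers, but it requires bounded arity. It says that such a set is tractable if its \emph{thickness} is bounded, and is $\wone$-hard or co-$\wone$-hard otherwise. Later work has studied how to minimize the width of a sentence~\cite{CM,CMT}. Width counts variables, so it cannot locate the frontier when atoms may be arbitrarily long.

The published classifications at unbounded arity that we know of concern fragments. Marx characterized the tractable hypergraph classes for conjunctive queries by adaptive width, first for truth tables~\cite{MarxTT} and then, through submodular width, for lists of tuples~\cite{Marx}. The latter result was extended to classes of conjunctive queries and of their unions~\cite{CGLP}. Its lower bound assumed the Exponential Time Hypothesis, which Lanzinger~\cite{Lanz} recently replaced by $\fpt\neq\wone$. Chen and Dalmau~\cite{CD} classified sets of quantified conjunctive queries described by a prefix and a graph. For conjunctive queries with negation there are several sufficient conditions for tractability~\cite{ZFOK,CI,FK}.

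In this article we classify the graph-like sets of full first-order logic with no bound on the arity.

\medskip\noindent{\bf Our results.}
Two choices that are immaterial at bounded arity now matter. The first is whether relations are given as truth tables or as lists of tuples. We treat both. The second is whether all variables range over one universe or each has its own range, as in the multi-sorted problem through which Chen proves hardness.

With individual ranges, the dichotomy holds in full (Theorem~\ref{thm:main}). For tables, the frontier is bounded \emph{adaptive thickness}. For lists, it is bounded \emph{hereditary thickness}, which also accounts for the sentences that arise when some relations are empty. Every graph-like set beyond the frontier is $\wone$-hard or co-$\wone$-hard.

With a single universe, one long atom can force every variable to have few values. We use this to construct a graph-like set that is neither tractable nor hard, under an assumption on nondeterministic circuits (Theorem~\ref{thm:fail}). Under that assumption, the words ``bounded arity'' cannot simply be deleted from Chen's theorem.

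\medskip\noindent{\bf Our approach.}
The main algorithmic difficulty is that a list of long tuples cannot be complemented efficiently. We therefore evaluate a subformula only at partial assignments that extend to a listed tuple of every remaining atom. There are few such assignments. At all others some atom is certainly false, and we erase it. Inclusion--exclusion over erased atoms is familiar for conjunctive queries with negation~\cite{ZFOK}. We carry it through arbitrary quantifier alternation, with an exponent independent of the number of alternations.

For hardness, we cut the names of the vertices of a clique into short strings and send them along paths through the formula, across quantifiers of both kinds. No atom sees more than logarithmically many bits, so all relations have polynomial size.

Both arguments rest on facts about hypergraphs, proved in Section~\ref{sec:flows} by adapting the methods of Marx~\cite{Marx}.

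\section{Preliminaries}

Logarithms are binary. In running times, $f$ denotes a computable function and $N\geq2$ bounds the size of the instance. Constants in exponents are absolute.

\subsection{First-order logic}

Our logic is relational and has no equality. An \emph{atom} always means an occurrence of an atom, and $\var(\alpha)$ is its set of variables. A \emph{literal} is an atom under zero or more negations. It is positive or negative according to their parity. A sentence is \emph{loose} if no variable is quantified twice and no relation symbol occurs twice.

The equivalences of~\cite{Chen} are the following, together with their duals:
\begin{itemize}
\item[($\alpha$)] associativity and commutativity;
\item[($\beta$)] $\exists x\bigvee_i\phi_i\equiv\bigvee_i\exists x\phi_i$;
\item[($\gamma$)] $\exists x(\phi\wedge\psi)\equiv(\exists x\phi)\wedge\psi$, where $x$ is not free in $\psi$, and $\phi$ may be absent;
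\item[($\delta$)] distributivity;
\item[($\epsilon$)] De Morgan's laws for connectives and quantifiers.
\end{itemize}

\begin{definition}
A set of sentences is \emph{graph-like} if it is closed under applying these equivalences to subformulas, and under replacing an occurrence of a relation symbol by another symbol of the same arity.
\end{definition}

We allow each equivalence to be used in either direction, and we identify formulas that differ only in the names of bound variables. Remark~\ref{rem:scope} explains where both directions are used.

An \emph{instance} for a sentence gives a nonempty finite \emph{range} for each occurrence of a quantifier and a relation for each symbol. In a loose sentence, $D_v$ is the range of $v$, and $R_\alpha$ is the set of assignments to $\var(\alpha)$ that satisfy $\alpha$. Assignments always respect ranges. We consider two problems of deciding whether the sentence is true.
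\begin{itemize}
\item In $\mcl$, each relation is given as a list of tuples.
\item In $\mct$, each atom is given one bit for each assignment to its variables.
\end{itemize}
Ordinary model checking, $\mc$, is the case of $\mcl$ in which every range is the universe.

\emph{Layered} formulas are defined inductively. A literal is both $\exists$-layered and $\forall$-layered. A formula $\exists X\bigwedge_i\psi_i$ is $\exists$-layered if the $\psi_i$ are $\forall$-layered, $X$ is a nonempty set of their free variables, and the $\psi_i$ are connected under the relation of sharing a variable of $X$. The definition of $\forall$-layered is dual.

We use the normal forms of \cite[Section 5]{Chen}. From $\phi$, one computes a sentence $\org(\phi)$ by pushing negations and quantifiers inward with $(\alpha)$--$(\epsilon)$. We then make it loose. Merging adjacent quantifiers of the same kind turns it into a positive combination $\lay(\phi)$ of layered sentences. The sentences $\org(\phi)$ and $\lay(\phi)$ have the same atoms and variables, and they agree on all instances. An instance for $\phi$ gives an equivalent instance for them, in which copies inherit ranges and relations.

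We also fix a prenex form $\pre(\phi)$: push negations to the atoms, make the sentence loose, and pull out the quantifiers in a fixed order. Again an instance for $\phi$ gives an equivalent one for $\pre(\phi)$. A graph-like set that contains $\phi$ contains $\org(\phi)$ and $\pre(\phi)$. For the latter, note that $(\gamma)$ and $(\beta)$ give
\[
(\exists x\psi)\vee\chi\equiv(\exists x\psi)\vee(\exists x\chi)\equiv\exists x(\psi\vee\chi)
\]
when $x$ is not free in $\chi$.

We call $\phi$ \emph{conjunctive} if $\pre(\phi)$ has no $\vee$, and \emph{disjunctive} if $\pre(\phi)$ has no $\wedge$. In either case $\phi$ is \emph{pure}, and otherwise it is \emph{mixed}.

\subsection{Graphs and hypergraphs}

In a hypergraph $H=(V,E)$, every vertex lies in an edge. Two vertices are adjacent if they share an edge, and paths and components refer to this adjacency. A single vertex is a path. An induced path has at most two vertices in any edge.

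For a \emph{weighting} $\mu:V\to\mathbb R_{\geq0}$, put $\mu(S)=\sum_{v\in S}\mu(v)$. Let $\tw_\mu(H)$ be the minimum, over tree decompositions of $H$, of the largest weight of a bag. The weighting is \emph{admissible} if $\mu(e)\leq1$ for every edge. The \emph{adaptive width} $\adw(H)$ is the maximum of $\tw_\mu(H)$ over admissible $\mu$~\cite{MarxTT}. Similarly, a weighting of variables is admissible for a set $A$ of atoms if $\mu(\var(\alpha))\leq1$ for all $\alpha\in A$.

An atom $\alpha$ is \emph{alive} at a partial assignment $a$ if some member of $R_\alpha$ agrees with $a$ on their common variables. Otherwise it is \emph{dead}. A set of atoms is alive if all its members are. The following is the fractional edge cover bound of Grohe and Marx~\cite{GM}, stated in its linear programming dual form.

\begin{prop}\label{prop:cover}
Let $S$ be a set of variables occurring in $A$. Suppose that $\mu(S)\leq w$ for every $\mu$ admissible for $A$. Then $A$ is alive at no more than $N^w$ assignments to $S$, and these can be listed in time $f(A)N^{w+O(1)}$.
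\end{prop}

\subsection{Case complexity}

We recall the framework of \cite[Section 4]{Chen}. A \emph{case problem} $Q[S]$ is a language $Q$ of pairs whose first component, the parameter, is restricted to $S$. A \emph{slice reduction} from $Q[S]$ to $Q'[S']$ has two parts. The first is a computably enumerable relation $U$ that relates every $s\in S$ to some $s'\in S'$. The second is a map $r$, computable in time $f(s,s')|y|^{O(1)}$ for $(s,s')\in U$, such that $(s,y)\in Q$ if and only if $(s',r(s,s',y))\in Q'$.

A case problem is in case-$\fpt$ if it slice reduces to a fixed-parameter tractable $Q'[S']$ with $S'$ computable. It is case-$C$-hard if a $C$-hard $Q'[S']$ with $S'$ computable slice reduces to it. For computable $S$, these notions imply ordinary membership and hardness. For arbitrary $S$, they imply the non-uniform versions.

\section{Adaptive thickness}

In this section we define the two measures. Both are read off a tree of quantifier blocks.

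A \emph{block formula} is a literal, an \emph{$\exists$-node} $\exists X\bigwedge_i t_i$, or a \emph{$\forall$-node} $\forall X\bigvee_i t_i$. Here $X$ may be empty, and there is at least one \emph{child} $t_i$, each a block formula. Block sentences are always loose. We read $\lay(\phi)$ as a block sentence in the evident way. We read $\pre(\phi)$ as one with a one-child node for each quantifier, and a node with $X=\emptyset$ for each binary connective.

For a node $t$, let $X_t$ be the set that it binds and $\At(t)$ its set of atoms. Variables bound at or below $t$ are \emph{inner} for $t$. Those bound at its proper ancestors are \emph{outer}.

\begin{definition}
A \emph{piece} of $t$ is a component of $\At(t)$ under the relation of sharing an inner variable. The \emph{boundary} $\partial C$ of a piece $C$ is the set of outer variables that occur in it. The edges of the hypergraph $H_t$ are the nonempty sets $\partial C\cap X_t$, where $C$ is a piece of a child of $t$.

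For a block sentence $\theta$, let $\thick_\mu(\theta)$ be the largest of the numbers $\mu(\partial C)$ and $\tw_\mu(H_t)$, over all nodes $t$ and all their pieces $C$.
\end{definition}

A layered node has one piece, whose boundary is its set of free variables.

\begin{definition}
The \emph{adaptive thickness} $\athick(\phi)$ is the maximum of $\thick_\mu(\lay(\phi))$ over the weightings admissible for the atoms of $\lay(\phi)$.
\end{definition}

Let $A$ be a set of atoms of a block sentence $\theta$. We obtain $\theta[A]$ by \emph{erasing} all other atoms: we replace them by false and propagate constants. Thus an $\exists$-node becomes false if some child does, becomes true if all children do, and otherwise loses its true children. The rule for $\forall$-nodes is dual. The atoms left in $\theta[A]$ are the \emph{survivors} of $A$. The set $A$ is \emph{stable} if all its members survive.

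\begin{lemma}\label{lem:stable}
The survivors $B$ of $A$ form the largest stable subset of $A$, and $\theta[B]=\theta[A]$. A union of stable sets is stable.
\end{lemma}

\begin{proof}
By induction, a node that becomes constant under $A$ becomes the same constant under every subset of $A$. An atom of $A$ survives exactly when none of its ancestors becomes constant. Hence the set of survivors is monotone in $A$. Passing from $A$ to $B$ changes only subtrees that were already constant, so $\theta[B]=\theta[A]$. The claims follow.
\end{proof}

For a conjunctive prenex sentence, $\lay$ has a simple description. The quantifiers are pushed inward, starting with the innermost. A quantifier $\exists x$ is placed on the conjunction of the conjuncts that contain $x$. A quantifier $\forall y$ is placed separately on each conjunct that contains $y$. Consequently:
\begin{itemize}
\item no atom and no existential variable is copied;
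\item each $\forall$-node has one child;
\item the atoms of a layered node are connected through its inner existential variables.
\end{itemize}
We call the copies of the universal variables \emph{shared}. For disjunctive sentences everything is dual.

\begin{definition}
For a nonempty stable set $A$ of $\pre(\phi)$, put
\[
\theta_A=\begin{cases}\lay(\pre(\phi)[A])&\text{if $\phi$ is pure,}\\ \pre(\phi)[A]&\text{if $\phi$ is mixed.}\end{cases}
\]
The \emph{hereditary thickness} $\hthick(\phi)$ is the maximum of $\thick_\mu(\theta_A)$, over all such $A$ and all weightings $\mu$ of the variables of $\pre(\phi)$ that are admissible for $A$. Copies of a variable inherit its weight.
\end{definition}

Both measures are computable, together with rational weightings that attain them. Indeed, they are maxima of finitely many explicit piecewise linear functions on rational polytopes.

\begin{example}
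Let $\phi_k=\exists x_1\ldots\exists x_k(\neg S(x_1,\ldots,x_k)\wedge\bigwedge_{i<j}E_{ij}(x_i,x_j))$. Then $\athick(\phi_k)=1$. Erasing $S$ and giving each variable weight $1/2$ shows that $\hthick(\phi_k)\geq k/2$. If $S$ occurs positively instead, then it belongs to every nonempty stable set, and both measures equal $1$.
\end{example}

\section{Graph-like queries}

We now state the classification. Its proof refers forward to Sections~\ref{sec:tract} and~\ref{sec:hard}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Phi$ be any graph-like set of sentences.
\begin{enumerate}
\item If $\athick$ is bounded on $\Phi$, then $\mct[\Phi]$ is in case-$\fpt$. Otherwise it is case-$\wone$-hard or case-co-$\wone$-hard.
\item If $\hthick$ is bounded on $\Phi$, then $\mcl[\Phi]$ is in case-$\fpt$. Otherwise it is case-$\wone$-hard or case-co-$\wone$-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
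Suppose that the relevant measure is at most an integer $w$ on $\Phi$. The set of all sentences of measure at most $w$ is computable, and it is tractable by Theorem~\ref{thm:tract}. The identity is a slice reduction to it. If the measure is unbounded, apply Theorem~\ref{thm:hard}.
\end{proof}

\begin{corollary}
Assume $\fpt\neq\wone$, and let $\Phi$ be computable and graph-like. Then $\mct[\Phi]$ is fixed-parameter tractable exactly when $\athick$ is bounded on $\Phi$, and $\mcl[\Phi]$ is so exactly when $\hthick$ is bounded on $\Phi$.
\end{corollary}

Part (1) contains Chen's theorem. His measure $\thick(\phi)$ is the maximum, over the layered nodes of $\lay(\phi)$, of one plus the treewidth of the hypergraph formed by the free variable sets of the node and its children. For the constant weighting $1$, it lies between $\thick_1(\lay(\phi))$ and twice that number. So at arity at most $r$,
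\[
\thick(\phi)/(2r)\leq\athick(\phi)\leq\thick(\phi).
\]
Moreover, $\mc[\Phi]$, $\mct[\Phi]$ and $\mcl[\Phi]$ are then equivalent under slice reductions. As in \cite[Section 8]{Chen}, one removes the ranges from a loose sentence by mapping one universe onto each of them and pulling back the relations.

\begin{remark}\label{rem:scope}
Part (1) uses only that $\Phi$ is closed under $\org$. It therefore holds even if the equivalences may be applied only from left to right. Part (2) uses both directions, in forming $\pre(\phi)$ and in Lemma~\ref{lem:idem}. We do not know a classification of $\mcl$ under the left-to-right convention.

For pure sentences, however, no closure is needed. If no symbol occurs twice in $\phi$, then $\phi$ and $\pre(\phi)$ have the same instances. So part (2) holds for \emph{every} set of pure sentences without repeated symbols.
\end{remark}

\section{Flows}\label{sec:flows}

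This section proves the two facts about hypergraphs that we need.

\begin{theorem}\label{thm:count}
Let $\adw(H)\leq w$, where $w\geq1$. For each edge $e$, let $g_e$ be a rational-valued function of assignments to $e$, given by the list of its nonzero values. Then $\sum_a\prod_e g_e(a|_e)$, summed over all assignments $a$ to $V$, can be computed in time $f(H)N^{O(w^2)}$.
\end{theorem}

\begin{theorem}\label{thm:embed}
For each $k\geq2$ there is a computable number $a_k>1$ with the following property. If $\adw(H)\geq a_k$, then there are edges $e_{ij}=e_{ji}$, for distinct $i,j\leq k$, and random connected vertex sets $T_1,\ldots,T_k$, such that $T_i$ always meets every $e_{ij}$ and
\[
\sum_i\mathbb E\,|T_i\cap e|\leq32\qquad\text{for every edge }e.
\]
The edges and the distributions can be computed, with rational probabilities.
\end{theorem}

The decision version of Theorem~\ref{thm:count} is due to Marx~\cite{Marx}, with a larger exponent. We need exact sums, which his algorithm does not provide (see the discussion in~\cite{Lanz}). Our cost of a set, the rounding in Lemma~\ref{lem:sweep}, and the recursion in Lemma~\ref{lem:decomp} adapt his arguments so that they use only information local to single edges. Theorem~\ref{thm:embed} plays the role of the clique embeddings in Lanzinger's hardness proof~\cite{Lanz}. We prove the form that we use.

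A \emph{flow} $g$ assigns nonnegative weights to paths. Let $g(v)$ be the weight of the paths through $v$, and $g_{uv}$ the weight of the paths from $u$ to $v$. The \emph{congestion} of $g$ is $\max_e\sum_{v\in e}g(v)$. The flow \emph{routes} a probability distribution $\pi$ on $V$ if $g_{uv}=\pi(u)\pi(v)$ for all $u,v$. Let $c$ be the least congestion of a flow that routes some distribution, and put $F=1/c$. The minimum exists by compactness, and $0<c\leq1$.

\begin{lemma}\label{lem:F}
$F\leq2\,\adw(H)$.
\end{lemma}

\begin{proof}
Let $g$ route $\pi$ with congestion $c$. Then $\mu(v)=g(v)/c$ is admissible. Every tree decomposition has a bag $S$ such that each component of $H-S$ has $\pi$-measure at most $1/2$. The paths that avoid $S$ have total weight at most $1/2$, so $\mu(S)\geq F/2$.
\end{proof}

\begin{lemma}\label{lem:robust}
Let $\pi$ be a distribution, and let $g$ be a flow of total weight at least $0.99$ with $g_{uv}\leq\pi(u)\pi(v)$ for all $u,v$. Then $g$ has congestion at least $c/3$.
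\end{lemma}

\begin{proof}
Let $U$ consist of the $u$ with $\sum_z g_{uz}\geq0.9\pi(u)>0$. Then $\pi(U)\geq0.9$. Let $\pi'$ be $\pi$ conditioned on $U$, and put $p_u(z)=g_{uz}/\pi(u)\leq\pi(z)$. For $u,v\in U$, we have $\sum_z\min(p_u(z),p_v(z))\geq0.8$.

Send weight $\pi'(u)\pi'(v)$ from $u$ to $v$ through intermediate vertices $z$, in proportion to these minima. Use the paths of $g$ from $u$ to $z$ and from $v$ to $z$, in proportion to their weights, and shorten the resulting walks to paths. The paths from $u$ to $z$ receive total weight at most $2\pi'(u)p_u(z)/0.8\leq3g_{uz}$. So $\pi'$ is routed with at most three times the congestion of $g$.
\end{proof}

A \emph{cost system} consists of numbers $\delta_e(v\mid U)\geq0$, for $v\in e\in E$ and $U\subseteq e\setminus\{v\}$. They must be nonincreasing in $U$, and they must satisfy $\sum_i\delta_e(v_i\mid\{v_1,\ldots,v_{i-1}\})\leq1$ for every ordering $v_1,v_2,\ldots$ of $e$. For an ordered vertex set $(S,\prec)$, define the \emph{marginals}
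\[
\nu(v)=\min_{e\ni v}\delta_e(v\mid\{u\in S\cap e:u\prec v\})\qquad(v\in S).
\]
Extended by zero, they form an admissible weighting. Let $\cost(S)$ be the minimum of $\nu(S)$ over all orders. Concatenating orders shows that $\cost(S\cup S')\leq\cost(S)+\cost(S')$.

Given positive numbers $s(e)$ for $e\in E$, we write $\sigma=\sum_e s(e)$ and $h(v)=\sum_{e\ni v}s(e)$. Every admissible $\nu$ satisfies
\begin{equation}\label{eq:dual}
\sum_v\nu(v)h(v)\leq\sigma.
\end{equation}

\begin{lemma}\label{lem:sweep}
Suppose that each $v$ in a set $Z\subseteq V$ has a closed interval $I_v$ of length $h(v)$, and that the intervals of adjacent vertices intersect. Then for some $\tau\in[0.3,0.5]$, the set $\{v:\tau\in I_v\}$ is contained in a set of cost at most $120\sigma$.
\end{lemma}

\begin{proof}
Let $q=q(v)$ be the integral power of $2$ with $2h(v)<q\leq4h(v)$. If $I_v$ contains a multiple $p$ of $q$, put $J_v=[p-3q,p+3q]$. Otherwise $I_v\subseteq(p,p+q)$ for a multiple $p$ of $q$, and we put $J_v=[p-2q,p+3q]$. In both cases $J_v$ contains the $2q$-neighborhood of $I_v$ and lies in its $3q$-neighborhood. Also $|J_v|\leq24h(v)$.

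For adjacent $u,v$, the intervals $J_u,J_v$ are nested. If $q(u)\leq q(v)/2$, then $J_u$ lies within distance $3.5q(u)<2q(v)$ of $I_v$. If $q(u)=q(v)$ and both vertices fall in the same case, then $J_u=J_v$. If they fall in different cases, then the point $p$ of the first case is an endpoint of the open interval of the second, and nesting is immediate.

Order $Z$ by decreasing $|J_v|$, with marginals $\nu$. The set $S_\tau=\{v:\tau\in J_v\}$ contains all earlier neighbors of its members, so $\cost(S_\tau)\leq\nu(S_\tau)$. By~\eqref{eq:dual}, $\int\nu(S_\tau)\,d\tau\leq24\sigma$. Now average over $[0.3,0.5]$.
\end{proof}

\begin{lemma}\label{lem:sep}
For every cost system and distribution $\pi$, there is a set $S$ of cost $O(F^2)$ such that each component of $H-S$ has $\pi$-measure at most $1-1/400$.
\end{lemma}

\begin{proof}
Maximize the total weight of a flow subject to $g_{uv}\leq\pi(u)\pi(v)$ and congestion at most $c/4$. By Lemma~\ref{lem:robust}, the optimum is less than $0.99$. Linear programming duality gives numbers $s(e)\geq0$ with
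\[
(c/4)\sigma+\mathbb E\max(0,1-d(u,v))<0.99.
\]
Here $u,v$ are drawn independently from $\pi$, and $d(u,v)$ is the least sum of $h$ over the vertices of a path from $u$ to $v$, or $\infty$ if there is none. Hence $\sigma<4F$ and $\Pr[d(u,v)\geq1/200]\geq1/200$. After scaling $s$ and increasing it slightly, we may assume that $s>0$, that $\sigma\leq800F$, and that $\Pr[d(u,v)\geq1]\geq1/200$. It suffices to find $S$ such that $d<1$ within each component of $H-S$. The measure of a component then has square at most $1-1/200$.

The set $T=\{v:h(v)\geq0.05\}$ costs at most $20\sigma$, by~\eqref{eq:dual}. Let $d'\geq d$ be the distance in $H-T$. Call a vertex $z\notin T$ \emph{eccentric} if its component in $H-T$ contains a vertex $v$ with $d(z,v)\geq1$. Choose a maximal set of eccentric \emph{centers} at pairwise $d'$-distance greater than $0.3$. Each center starts an induced path in $H-T$ whose $h$-length lies in $[0.1,0.15)$. The edges meeting this path have $s$-weight at least $0.05$, and no edge meets the paths of two centers. So there are at most $20\sigma$ centers.

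For each center $z$, apply Lemma~\ref{lem:sweep} to its component in $H-T$, with $I_v=[d'(z,v)-h(v),d'(z,v)]$. This gives a threshold $\tau_z$ and a set. Let $S$ be the union of $T$ and these sets. Its cost is $O(F^2)$.

Suppose that $u,v$ lie in one component of $H-S$ and $d(u,v)\geq1$. Then $u$ is eccentric, so $d'(z,u)\leq0.3$ for some center $z$. No interval along a path from $u$ to $v$ in $H-S$ contains $\tau_z$. Therefore all of them lie to its left, and $d'(z,v)<0.5$. This gives $d(u,v)<0.8$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:decomp}
For every cost system, $H$ has a tree decomposition in which each bag is contained in a set of cost $O(F^2)$. In particular, $\adw(H)=O(F^2)$.
\end{lemma}

\begin{proof}
Let $b$ be one plus the cost bound of Lemma~\ref{lem:sep}. For a connected set $R$, let $\Gamma(R)$ be its set of neighbors outside $R$. Suppose that $\Gamma(R)\subseteq W$ and $\cost(W)\leq400b$. We show by induction on $|R|$ that the hypergraph induced on $R\cup\Gamma(R)$ has a decomposition whose root bag contains $\Gamma(R)$, and whose bags lie in sets of cost at most $401b$. Applying this to the components of $H$ proves the first claim.

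Order $W$ optimally, with marginals $\nu$. Apply Lemma~\ref{lem:sep} to $\nu/\nu(W)$, or to any distribution if $\nu(W)=0$. Add a vertex of $R$ to the separator, obtaining a set $S$ of cost at most $b$. Take $\Gamma(R)\cup(S\cap R)\subseteq W\cup S$ as the root bag.

A component $R'$ of $R-S$ lies in a component $C$ of $H-S$. The set $\Gamma(R')$ is contained in the root bag and in $W'=S\cup(W\cap C)$. Order $W'$ with $S$ first, followed by $W\cap C$ in its old order. Every vertex of $W\cap C$ keeps all its earlier neighbors, so
\[
\cost(W')\leq b+\nu(W\cap C)\leq b+399b.
\]
Attach to the root the decompositions that induction gives for the sets $R'$.

For the second claim, take $\delta_e(v\mid U)=\mu(v)$ for an admissible $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We may assume $N\geq2^{|V|}$. Let $R_e$ be the support of $g_e$. For $a\in R_e$ and $U\subseteq e$, let $\lambda_a(U)$ be the floor of the logarithm of the number of tuples in $R_e$ that agree with $a$ on $U$. Partition $R_e$ according to the function $\lambda_a$; compare the degree partition of~\cite{JR}. The sum splits into one part for each choice of a class for every edge. There are at most $(1+\log N)^{|E|2^{|V|}}\leq f(H)N$ parts.

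Fix a part. Let $\Delta_e(v\mid U)$ be the largest number of values of $v$ that occur, in the chosen class, together with one assignment to $U$. If $\lambda$ is the function of that class, then
\[
\Delta_e(v\mid U)\leq2^{\lambda(U)-\lambda(U\cup\{v\})+1}.
\]
Along an ordering of $e$, these bounds have product at most $N2^{|e|}\leq N^2$. So $\delta_e=\log\Delta_e/(2\log N)$ is a cost system.

For a set $S$, we can list at most $N^{2\cost(S)}$ assignments that include the restrictions of all assignments contributing to this part. To do so, extend one variable at a time in an optimal order, using the edge that attains the marginal. Find by exhaustive search a decomposition as in Lemma~\ref{lem:decomp}. By Lemma~\ref{lem:F}, each bag has $N^{O(w^2)}$ candidate assignments. The usual dynamic program computes the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
By Lemma~\ref{lem:decomp}, we can choose $a_k$ so that $F\geq13\binom k2$. Let $g$ route some $\pi$ with congestion $c$. We may assume that its paths are induced.

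For each pair $\{i,j\}$ in turn, we remove from $g$ a subflow $g^{ij}$ of weight $c/8$ whose paths all meet one edge $e_{ij}$. This is possible because the remaining flow always has weight at least $0.99$. It thus has congestion at least $c/3$, by Lemma~\ref{lem:robust}, and so some edge meets paths of total weight at least $c/6$.

To generate $T_i$, draw $z$ from $\pi$. For each $j\neq i$, independently draw a path $P$ from $(8/c)g^{ij}$. Then draw a path $P'$ from the original flow $g$, conditioned on running from the first vertex of $P$ to $z$. Let $T_i$ be the union of these paths. It is connected and meets every $e_{ij}$.

Each $g^{ij}$ is used twice, and $\sum_{i<j}g^{ij}\leq g$. So over all $i$ and $j$, the expected number of paths $P$ through $v$ is at most $16g(v)/c$. The expected number of paths $P$ starting at $u$ is at most $16\pi(u)/c$. Hence the expected number of paths $P'$ through $v$ is also at most $16g(v)/c$. Summing over $v\in e$ gives the bound $32$.

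For each choice of the edges $e_{ij}$, the requirements on the distributions form a rational linear program. This gives effectiveness.
\end{proof}

\section{Tractability}\label{sec:tract}

\begin{theorem}\label{thm:tract}
Let $w\geq1$. On sentences with $\athick(\phi)\leq w$, the problem $\mct$ can be solved in time $f(\phi)N^{O(w)}$. On sentences with $\hthick(\phi)\leq w$, the problem $\mcl$ can be solved in time $f(\phi)N^{O(w^2)}$.
\end{theorem}

\begin{proof}
For tables, pass to $\lay(\phi)$. The weighting $\mu(v)=\log_N|D_v|$ is admissible. So each node $t$ has at most $N^w$ assignments to its free variables, and $H_t$ has a tree decomposition with at most $N^w$ assignments to each bag. Evaluate the nodes from the bottom up, running a dynamic program on this decomposition for each assignment to the free variables.

For lists, apply Lemma~\ref{lem:block} to $\pre(\phi)$ if $\phi$ is mixed, and Lemma~\ref{lem:pure} if it is pure.
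\end{proof}

Our first algorithm is in the style of Feferman and Vaught~\cite{FV}. It summarizes each piece by a color, which is computed only where all remaining atoms are alive.

\begin{lemma}\label{lem:block}
Let $\theta$ be a block sentence and $w\geq1$. Suppose that $\thick_\mu(\theta[A])\leq w$ for every nonempty stable $A$ and every $\mu$ admissible for $A$. Then $\theta$ can be evaluated on list instances in time $f(\theta)N^{O(w^2)}$.
\end{lemma}

\begin{proof}
Let $A$ be stable, $t$ a node of $\theta[A]$, and $C$ a piece of $t$ in $\theta[A]$. Let $L(A,t,C)$ be the set of assignments to $\partial C$ at which all of $A$ is alive. By Proposition~\ref{prop:cover}, it has size at most $N^w$ and can be listed. Working from the bottom up, we color all these sets with $f(\theta)$ colors so that the following holds.
\begin{quote}
Let $a$ be an assignment to the outer variables of $t$ at which $A$ is alive. Then the truth value at $a$ of the node $t$ of $\theta[A]$ can be computed from $A$, $t$, and the colors of the restrictions $a|_{\partial C}$.
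\end{quote}
This suffices. Take $t$ to be the root and $A$ to be the survivors of the atoms with nonempty relations. If there are no survivors, the sentence has become a constant.

A literal needs only one color, since its atom is true wherever it is alive. So let $t$ be another node.

\emph{The colors.} Let $\mathcal S$ be the family of stable sets $B\subseteq A$ that meet $\At(t)$ and agree with $A$ outside $\At(t)$. It is closed under union. Let $a$ be as above, let $b$ be an assignment to $X_t$, and let $A'$ be the set of atoms of $A$ that are alive at $(a,b)$. Then $A'$ agrees with $A$ outside $\At(t)$. Erasing $A\setminus A'$ does not change the value at $(a,b)$ of the \emph{body} of $t$, that is, of the conjunction or disjunction of its children.

If $t$ becomes constant under $A'$, then no member of $\mathcal S$ is alive at $(a,b)$, and the body has the value that it has when all atoms are false. Otherwise, by Lemma~\ref{lem:stable}, the survivors $B$ of $A'$ form the largest member of $\mathcal S$ that is alive at $(a,b)$. In that case the value of the body is determined by the colors of the pieces of the children of $t$ in $\theta[B]$. We call these the \emph{$B$-pieces}. Each lies in one piece $C$ of $t$ in $\theta[A]$.

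Let $X_C$ be the set of variables of $X_t$ that occur in $C$. These sets are pairwise disjoint. Define the \emph{state} of $(a,b)$ at $C$ to record
\begin{itemize}
\item the sets $B\in\mathcal S$ for which $B\cap C$ is alive at $(a,b)$, and
\item for each such $B$, the colors of the restrictions of $(a,b)$ to the boundaries of the $B$-pieces inside $C$.
\end{itemize}
These colors are defined: the boundaries lie in $\partial C\cup X_C$, while the atoms of $B\setminus C$ avoid $X_C$ and are alive at $a$. The state depends only on $a|_{\partial C}$ and $b|_{X_C}$. By the preceding paragraph, the states at all pieces together determine the value of the body.

Color $a|_{\partial C}$ with the set of states that occur as $b|_{X_C}$ varies. Since the sets $X_C$ are disjoint, the colors determine which tuples of states occur. Hence they determine the value of $t$.

\emph{Computing the colors.} Fix $a\in L(A,t,C)$ and a candidate state. We count the assignments $b$ to $X_C$ that give this state. For each $B\in\mathcal S$ that the state does not list, write the indicator that $B\cap C$ is not alive as one minus the indicator that it is. Expand the product.

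Each of the resulting $f(\theta)$ terms counts the $b$ for which $B^*\cap C$ is alive and certain colors have prescribed values. Here $B^*$ is a union of members of $\mathcal S$, including all listed ones. If it is the empty union, the count is a product of range sizes. Otherwise $B^*\in\mathcal S$.

For $B\subseteq B^*$, every $B$-piece lies in a $B^*$-piece, and their boundaries are nested. Also, $B^*\cap C$ is alive exactly when $(a,b)$ restricts to a member of the list $L$ of every $B^*$-piece inside $C$. So the term counts the solutions to constraints, each with at most $N^w$ tuples, on edges of the hypergraph $H_t$ of $\theta[B^*]$. Variables in no edge contribute their range sizes.

The edges that occur form a union of components of $H_t$. An admissible weighting of $H_t$, extended by zero, is admissible for $B^*$. Hence $\adw(H_t)\leq w$. The proof of Theorem~\ref{thm:count} therefore applies. To obtain the stated exponent, we apply it with costs taken from the atoms, as explained in Remark~\ref{rem:exp} below.
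\end{proof}

\begin{remark}\label{rem:exp}
Both algorithms of this section call Theorem~\ref{thm:count} on a hypergraph $H$ in the following situation. Each edge $e$ carries at most $N^w$ tuples, at all of which a fixed set $A$ of atoms is alive. Each atom of $A$ meets $V$ in a subset of an edge. Finally, $\tw_\mu(H)\leq w$ for every $\mu$ admissible for $A$. A direct call takes time $f(H)N^{O(w^3)}$, which already suffices for Theorem~\ref{thm:main}. The following direct argument shows that this is all we use: throughout this section, the exponent $O(w^2)$ is to be read relative to the size $N^{O(w)}$ of the lists of Proposition~\ref{prop:cover}. That is, in Theorem~\ref{thm:tract} (for lists) and Lemmas~\ref{lem:block} and~\ref{lem:pure}, $N$ in the running time denotes the size of the instance together with these lists. In terms of the original input size, the exponent is $O(w^3)$.
\end{remark}

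For pure sentences, erasing an atom can detach an existential block from a universal quantifier above it. The block may then merge with an outer one. To allow for this, we replace truth values by numbers that factor over components.

\begin{lemma}\label{lem:pure}
A pure sentence with $\hthick(\phi)\leq w$, where $w\geq1$, can be evaluated on list instances within the time bound of Lemma~\ref{lem:block}.
\end{lemma}

\begin{proof}
By duality, assume that $\phi=\pre(\phi)$ is conjunctive. Let $x_1,\ldots,x_m$ be its variables in prefix order, and let $P$ be its set of positive atoms. Its nonempty stable sets are the nonempty supersets of $P$.

\emph{Preprocessing.} Suppose that $\alpha\in P$, that $a\in R_\alpha$, and that $x_q\in\var(\alpha)$ is universal. If $\alpha$ is dead at some extension to $x_q$ of the restriction of $a$ to the earlier variables, delete $a$ from $R_\alpha$. No winning strategy of the existential player reaches $a$, so truth is preserved. Repeat this as long as possible, and reject if some positive relation is empty.

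Call a partial assignment \emph{good} if $P$ is alive at it. If $x_q$ is universal, then a good assignment to variables before $x_q$ now stays good under every extension to $x_q$.

\emph{Numerical values.} Fix some $b_q\in D_{x_q}$ for each $q$. For a set $B$ of atoms, define functions $V^B_p$ of $x_1,\ldots,x_p$ as follows. The function $V^B_m$ is the indicator that all literals of $B$ are true. For $q=m,\ldots,1$, put
\begin{equation}\label{eq:V}
V^B_{q-1}(a)=\begin{cases}
\text{the average of $V^B_q(a,b)$ over $b$}&\text{if $x_q$ is existential,}\\
V^B_q(a,b_q)&\text{if $x_q$ is universal and all $V^B_q(a,b)>0$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The sentence is true exactly when $V^B_0>0$ for the set $B$ of all atoms.

The \emph{$p$-components} of $B$ are its components under the relation of sharing an existential variable $x_q$ with $q>p$. Let $\partial_pB$ be the set of variables of $B$ among $x_1,\ldots,x_p$; the function $V^B_p$ depends only on these. The universal operation in~\eqref{eq:V} is multiplicative on nonnegative functions, and both operations commute with nonnegative factors that do not depend on $x_q$. By induction, $V^B_p$ is the product of the $V^C_p$ over the $p$-components $C$ of $B$.

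With $B'$ ranging over the sets with $B\cap P\subseteq B'\subseteq B$, put
\begin{equation}\label{eq:W}
W^B_p=\sum_{B'}(-1)^{|B\setminus B'|}V^{B'}_p,\qquad\text{so that}\qquad V^B_p=\sum_{B'}W^{B'}_p.
\end{equation}
All these values are rationals with $f(\phi)\log N$ bits. They have three properties.
\begin{enumerate}
\item[(i)] $W^B_p(a)=0$ unless $B$ is alive at $a$. Indeed, a dead positive atom makes all terms zero, and a dead negative atom makes them cancel in pairs.
\item[(ii)] $W^B_p$ is the product of the $W^C_p$ over the $p$-components $C$ of $B$. This holds because $V^{B'}_p=\prod_CV^{B'\cap C}_p$.
\item[(iii)] If $x_q$ is existential or does not occur in $B$, then $W^B_{q-1}$ is the average of $W^B_q$ over $x_q$.
\end{enumerate}

\emph{Tables.} Call $B$ \emph{$p$-closed} if it is a union of $p$-components of $B\cup P$. This property is preserved by removing negative atoms, by increasing $p$, and by passing to $p$-components. A \emph{cell} is a pair $(K,q)$ such that $K$ is $q$-closed, has one $q$-component, and contains the variable $x_q$, which is universal.

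In $\lay(\phi[P\cup K])$ there is a node with atom set $K$ whose free variables include $\partial_qK$, namely the child of the $\forall$-node that binds this copy of $x_q$. By Proposition~\ref{prop:cover}, $P\cup K$ is therefore alive at no more than $N^w$ assignments to $\partial_{q-1}K$. We tabulate $W^K_{q-1}$ on these assignments, in order of decreasing $q$. For a single atom $\alpha$, the function $W_m^{\{\alpha\}}$ is plus or minus the indicator of $R_\alpha$, so its table is given.

We claim that the tables with $q>p$ let us compute $W^C_p(a)$ within the time bound, whenever $C$ is $p$-closed and $a$ is a good assignment whose domain lies between $\partial_pC$ and $\{x_1,\ldots,x_p\}$.

The claim finishes the proof. By~\eqref{eq:V} and~\eqref{eq:W}, an entry $W^K_{q-1}(a)$ is determined by $f(\phi)N$ values $W^C_q(a,b)$. In these, $C$ is $q$-closed, and $(a,b)$ is good by the preprocessing. The final answer comes from the case $p=0$.

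To prove the claim, assume by (ii) that $C$ has one $p$-component. Expand $C$ as follows. If it has no variable after $x_p$, then it is a single atom, and we stop. Otherwise let $x_q$ be its first such variable. If $x_q$ is universal, then $(C,q)$ is a cell, and we stop. If $x_q$ is existential, we put it into a set $X$ and expand each $q$-component of $C$ from position $q$. This partitions $C$ into cells $(K_j,q_j)$ and single atoms $K_j$, for which we put $q_j=m+1$. By (ii) and (iii),
\[
W^C_p(a)=\text{the average, over assignments $b$ to $X$, of }\prod_jW^{K_j}_{q_j-1}(a,b).
\]

Entries missing from the tables may be treated as zero. Indeed, a missing entry means that some $\alpha\in P\cup C$ is dead at $(a,b)$. An atom of $P\setminus C$ avoids $X$ and is alive at $a$. So $\alpha$ belongs to some $K_j$, and the product vanishes by (i).

If $X$ is empty, the value is a table entry. Otherwise $X$ is contained in the block of one $\exists$-node $t$ of $\lay(\phi[P\cup C])$. The $K_j$ are the atom sets of the children of $t$ that meet $X$. So the hypergraph of the sum is the restriction of $H_t$ to $X$. Its admissible weightings, extended by zero, are admissible for $P\cup C$. Hence its adaptive width is at most $w$, and Theorem~\ref{thm:count} applies.
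\end{proof}

\section{Hardness}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Let $\Phi$ be graph-like. If $\athick$ is unbounded on $\Phi$, then \textsc{Clique} or its complement slice reduces to $\mct[\Phi]$. The same holds for $\hthick$ and $\mcl[\Phi]$.
\end{theorem}

We first encode cliques in sentences whose subformulas may be repeated (Lemma~\ref{lem:encode}). We then show that a layered sentence can simulate the repetitions (Lemma~\ref{lem:tags}), and that for a mixed sentence they can be produced syntactically (Lemma~\ref{lem:idem}).

A \emph{multiple} of a literal is a copy of it. A \emph{multiple} of any other node $t$ is obtained by replacing each child by one or more multiples of that child, and by exactly one if $X_t=\emptyset$. Copies receive fresh relation symbols and bound variables. In our instances, \emph{all copies of a variable in a multiple have the range of the original}.

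We describe ranges by \emph{registers}. A value of a variable is a tuple of bit strings, one for each of its registers, of prescribed lengths. A variable without registers has one value. The \emph{load} of an atom is the total length of the registers of its variables. Its table thus has $2^{\text{load}}$ entries, and its literal can be made to express any condition on these registers. Any node can be made constantly true, or constantly false, by doing this for all its literals.

Let $\alpha\in\At(t)$. A \emph{wire of $t$ to $\alpha$} is a sequence of distinct variables $v_0,\ldots,v_j$, with one register of a common length at each, such that:
\begin{itemize}
\item $v_0$ is outer for $t$, and the other variables are inner;
\item consecutive variables share an atom of $t$;
\item $v_j\in\var(\alpha)$.
\end{itemize}
The register at $v_0$ is the \emph{input} of the wire.

\begin{lemma}\label{lem:wire}
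Consider wires of $t$ to $\alpha$ with pairwise disjoint sets of registers, and a Boolean function $g$ of their inputs. Then some multiple of $t$ can be interpreted so as to define $g$. The multiple depends only on the sequences of variables.
\end{lemma}

\begin{proof}
We use induction on $t$. For a literal, all inputs belong to its variables, and the claim is clear. By duality, let $t=\exists X\bigwedge_it_i$.

Cut each wire into segments at its variables in $X$, so that consecutive segments share an endpoint. A variable bound in a child occurs only in that child. Hence the atoms along one segment lie in one child.

Consider a segment that runs from $u$ to the next variable $v\in X$. Let $\beta$ be an atom containing its last two variables. The segment without $v$, and the one-element sequence $v$, are two wires to $\beta$ of the child that contains $\beta$. By induction, a multiple of that child says that the wire's registers at $u$ and $v$ are equal.

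The final segments, each starting at the last cut of its wire or at $v_0$ if there is none, are wires of the child that contains $\alpha$. By induction, a multiple of that child applies $g$ to their inputs.

Conjoin all these multiples, and make the unused children true. The equalities force each input to be copied along its wire. They can be satisfied simultaneously, since the wires use disjoint registers. So quantifying $X$ yields $g$. If $X=\emptyset$, there are no cuts, and no child is repeated.
\end{proof}

Let $C$ be a piece of $t$, and let $\alpha\in C$. From each $u\in\partial C$ there is a path to $\alpha$ through inner variables, and we always take a shortest one. Its inner variables occur only in atoms of $C$, and each such atom contains at most two variables of the path. So laying a wire of register length $l$ along it, with new inner registers, adds at most $2l$ to each load. In a sentence $\theta_A$ that comes from a pure sentence, we take the path to be shortest among those whose inner variables are not shared. Such paths exist by the description of $\lay$ in Section 3, and the same bound holds.

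\begin{lemma}\label{lem:encode}
Let $k\geq2$, let $\theta$ be a block sentence, and let $\mu$ be rational and admissible for its atoms. Suppose that $\thick_\mu(\theta)\geq2ka_k$. One can compute a multiple $\theta'$ of $\theta$ and a sign with the following property. From an $n$-vertex graph $G$, one can compute in time $f(\theta,\mu,k)n^{O(1)}$ an instance for $\theta'$ such that:
\begin{enumerate}
\item the sentence is true exactly when $G$ has a $k$-clique, or exactly when it has none, according to the sign;
\item every load is at most $96\log n+f(\theta,\mu,k)$.
\end{enumerate}
If $\theta=\theta_A$ comes from a pure sentence and $\mu$ is inherited, then (2) holds even when each shared variable is charged for the registers of all variables of $\theta$ with the same original.
\end{lemma}

\begin{proof}
Name the vertices of $G$ by strings of $\ell=\lceil\log n\rceil$ bits. In this proof, additive terms $O(1)$ may depend on $\theta$, $\mu$ and $k$.

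\emph{Case 1: some piece $C$ has $\mu(\partial C)\geq2k$.} Negate $\theta$ if necessary, so that the set $U$ of existential variables in $\partial C$ has $\mu(U)\geq k$. This choice determines the sign. Let $s$ be the lowest node that binds a variable of $U$. One of its children $t$ has a piece $C'\supseteq C$, and $U\subseteq\partial C'$.

Give each $u\in U$ exactly $k$ registers of length $\lceil\ell\mu(u)/\mu(U)\rceil$. These contribute at most $\ell+O(1)$ to each load. The \emph{$i$th name} consists of the first $\ell$ bits of the concatenation of the $i$th registers.

Fix $\alpha\in C'$. For each $u\in U$, place inner registers for two wires along the path from $u$ to $\alpha$. This adds at most $4\ell+O(1)$ to each load. For $i<j$, use the $i$th and $j$th registers of $u$ as the inputs of its two wires. By Lemma~\ref{lem:wire}, a multiple of $t$ says that the $i$th and $j$th names denote adjacent vertices. All $\binom k2$ multiples use the same ranges. Replace $t$ by these multiples, which are conjoined at $s$.

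Make the other children of $s$ true. At each proper ancestor of $s$, make the children off the path to $s$ neutral: true at an $\exists$-node and false at a $\forall$-node. The sentence now says that some assignment to $U$ names a clique.

\emph{Case 2: every boundary has weight less than $2k$.} Then $\tw_\mu(H_t)\geq2ka_k$ for some $t$. Since $\mu/(2k)$ is admissible for $H_t$, we have $\adw(H_t)\geq a_k$. Negate $\theta$ if necessary, so that $t$ is an $\exists$-node, and apply Theorem~\ref{thm:embed} to $H_t$.

For each $i$ and each possible value $T$ of $T_i$, give every $v\in T$ a register labeled $(i,T)$ of length $\lceil\ell\Pr[T_i=T]\rceil$. Each edge of $H_t$ then holds at most $32\ell+O(1)$ bits. The $i$th name consists of the first $\ell$ bits of the concatenation, over $T$, of the strings labeled $(i,T)$.

Let the condition $g_e$ say that equally labeled registers in $e$ agree, and that the $i$th and $j$th names denote adjacent vertices whenever $e=e_{ij}$. Both names can be read in $e_{ij}$. Since each $T$ is connected, the conditions $g_e$ are jointly satisfiable exactly when $G$ has a $k$-clique.

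For each edge $e=\partial C\cap X_t$, lay a wire from every register in $e$ to one fixed atom of $C$. By Lemma~\ref{lem:wire}, a multiple of the child containing $C$ defines $g_e$. Different pieces have disjoint inner variables, so every load is at most $96\ell+O(1)$. Conjoin these multiples at $t$, and make everything else neutral as before.

For the last assertion, note that the inner registers of wires are not on shared variables. In Case 1, the variables of $U$ are bound on one branch, so they have distinct originals. The bound $\ell+O(1)$ then follows from the admissibility of $\mu$ on the originals. In Case 2, $H_t$ has more than one edge because $a_k>1$, so the variables of $X_t$ are not shared.
\end{proof}

\begin{lemma}\label{lem:tags}
Let $\theta$ be a positive combination of layered sentences, and let $\theta'$ be a multiple of it. An instance for $\theta'$, with ranges as above, can be transformed into an equivalent instance for $\theta$. Each range $D_v$ is replaced by $D_v\times Z_v$, where the finite set $Z_v$ of \emph{tags} depends only on $\theta$ and $\theta'$. The transformation takes time $f(\theta,\theta')$ times a polynomial in the size of the tables.
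\end{lemma}

\begin{proof}
Call a predicate \emph{$t$-definable} if some multiple of $t$ defines it under some interpretation. The constant predicates are $t$-definable. We prove the following statement and its dual by induction.
\begin{quote}
Let $t$ be $\exists$-layered, and let its free variables have tag sets. For each assignment $\tau$ of tags to them, let $G_\tau$ be a finite disjunction of $t$-definable predicates. Then the inner variables can be tagged, and $t$ itself interpreted, so that $t$ defines $G_\tau$ whenever the tags are $\tau$.
\end{quote}
Applying this to each layered sentence of $\theta$ proves the lemma.

The statement is clear for literals. For $t=\exists X\bigwedge_it_i$, write $G_\tau=\bigvee_j\exists X\bigwedge_iG_{\tau,j,i}$, where $G_{\tau,j,i}$ is a conjunction of $t_i$-definable predicates. Tag each variable of $X$ with a pair $(\tau',j)$.

Every child $t_i$ has a free variable in $X$. We ask it to define $G_{\tau',j,i}$ if all its free variables in $X$ have the same tag $(\tau',j)$ and $\tau'$ agrees with the tags of its other free variables. For all other tags, we ask it to be false. The dual statement for $t_i$ provides this.

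The children are connected through $X$. So if all of them hold, then all variables of $X$ have one tag $(\tau',j)$. Every free variable of $t$ is free in some child, so $\tau'=\tau$. Hence $t$ defines $G_\tau$.

The construction only passes indices down the tree, and each new table is assembled from Boolean combinations of the given ones. This gives the time bound.
\end{proof}

\begin{lemma}\label{lem:idem}
If a graph-like set contains a mixed sentence $\phi$, then it contains every multiple of $\pre(\phi)$.
\end{lemma}

The proof is a calculation, which we give in Appendix~\ref{app:idem}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $k\geq2$, and let $\phi$ be a sentence whose relevant measure is at least $2ka_k$. We compute a sentence $\psi$ that belongs to every graph-like set containing $\phi$, together with a reduction to $\psi$ from $k$-\textsc{Clique} or its complement.

\emph{Tables.} Apply Lemmas~\ref{lem:encode} and~\ref{lem:tags} to $\lay(\phi)$. The result is also an instance for $\psi=\org(\phi)$.

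\emph{Lists, with $\phi$ mixed.} Choose $A$ and $\mu$ attaining $\hthick(\phi)$, and apply Lemma~\ref{lem:encode} to $\pre(\phi)[A]$. Let $\psi$ be the multiple of $\pre(\phi)$ with the same repetitions; Lemma~\ref{lem:idem} applies to it. Give the copies of the atoms outside $A$ empty relations.

\emph{Lists, with $\phi$ pure.} Choose $A$ and $\mu$ in the same way, and apply Lemmas~\ref{lem:encode} and~\ref{lem:tags} to $\theta_A$. Let $\psi=\pre(\phi)$. Give each of its variables the product of the ranges of its copies in $\theta_A$. Let each atom of $A$ read only the coordinates of the copies that it contains, and give the other atoms empty relations. This instance is equivalent to the one for $\theta_A$, because passing to $\lay$ preserves truth and unread coordinates have no effect. By the last assertion of Lemma~\ref{lem:encode}, each relation has at most $f(\phi,k)n^{96}$ tuples.

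The measure is unbounded on $\Phi$, so one sign occurs for sentences $\phi\in\Phi$ with arbitrarily large $k$. Let $U$ consist of the pairs $(k',\psi)$ such that $\psi$ is constructed, with this sign, from some sentence $\phi$ and some $k\geq k'$. This relation is computably enumerable, and it relates every $k'$ to a member of $\Phi$. Given $(k',\psi)\in U$ and a graph, search for such $\phi$ and $k$, add $k-k'$ vertices adjacent to all others, and run the construction. This is a slice reduction.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:idem}}\label{app:idem}

Write $\sim$ for interderivability by $(\alpha)$--$(\delta)$. Write $\vee$ as addition and $\wedge$ as multiplication, so that $2m$ means $m\vee m$. Besides the laws of commutative semirings without constants, we have $x+yz\sim(x+y)(x+z)$. Call $\psi$ \emph{idempotent} if $\psi\sim\psi+\psi\sim\psi\psi$.

For every formula $m$, we have $m+m^2\sim(2m)(2m)\sim4m^2$. Hence
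\[
8m^2\sim2m+(2m)m\sim(4m)(3m)\sim12m^2.
\]
Adding $4m^2$ gives $12m^2\sim16m^2$, and so $8m^2\sim16m^2$.

The matrix $M$ of $\pre(\phi)$ contains both connectives, so its disjunctive normal form has the shape $x+yz$. By distributivity, $M$ can also be written in the shape $x(y+z)$. In the latter notation, put $m=(x+z)(y+x)$. Then
\[
M\sim xy+xz\sim(x+x)(x+z)(y+x)(y+z)\sim M(2m).
\]
So $M\sim M(2m)^3\sim(Mm)(8m^2)$, and $M+M\sim(Mm)(16m^2)\sim M$. Dually, $MM\sim M$. Thus $M$ is idempotent.

Next, suppose that $\psi$ is idempotent, and let $\chi=\exists v\,\psi$. By $(\beta)$, we have $\chi\sim\chi+\chi$, and hence $\chi^2\sim\chi^2+\chi^2$. Since $v$ is not free in $\chi$,
\begin{align*}
\chi&\sim\chi+\chi\sim\exists v(\chi+\psi^2)\sim\exists v(\chi^2+2\chi\psi+\psi^2)\\
&\sim3\chi^2+\chi\sim\chi+\chi^2\sim(2\chi)(2\chi)\sim\chi^2.
\end{align*}
So $\chi$ is idempotent. The universal case is dual.

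By induction, the child of every quantifier node of $\pre(\phi)$ is idempotent. We can therefore make the repetitions from the top down, and then rename variables and replace symbols. \qed

\section{Discussion: model checking without ranges}

We show that the dichotomy does not extend to $\mc$. We use the following parameterized analogue of $\mathsf{coNP}\not\subseteq\mathsf{NP}/\mathrm{poly}$. It implies $\fpt\neq\wone$, and we do not know whether the latter suffices.

\begin{quote}
(H) There is no constant $d$ such that, for every $k$, the $m$-vertex graphs without a $k$-clique are recognized by nondeterministic circuits of size $O_k(m^d)$.
\end{quote}

\begin{theorem}\label{thm:fail}
Assume (H). There is a graph-like set $\Phi$, not claimed to be computable, such that $\mc[\Phi]$ is not in case-$\fpt$, is not case-$\wone$-hard, and is not case-co-$\wone$-hard.
\end{theorem}

\begin{proof}
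Let $e(k)$ be the least positive integer such that $k$-\textsc{Clique} can be decided in time $O(m^{e(k)})$. By (H), $e$ is unbounded. Put $r(k)=\lceil\sqrt{e(k)}\rceil$. Let $\Phi$ be the graph-like closure of the sentences
\[
\phi_k=\bigl(\forall y_1\ldots\forall y_{r(k)}\,R(y_1,\ldots,y_{r(k)})\bigr)\wedge\exists x_1\ldots\exists x_k\bigwedge_{i<j}E_{ij}(x_i,x_j),\qquad k\geq2.
\]
The rules $(\delta)$ and $(\epsilon)$ never apply, so no atom is ever copied. Hence each member of $\Phi$ is equivalent to some $\phi_k$, with its symbols renamed and possibly identified.

Suppose that $\mc[\Phi]$ is in case-$\fpt$. Take $R$ to be the full relation and each $E_{ij}$ to be the edge relation of a graph. This gives $e(k)=O(r(k))$, which is impossible because $e$ is unbounded.

Now suppose that $\mc[\Phi]$ is hard in either sense. Then there is an integer $d\geq1$ with the following property. For every $k$, an algorithm running in time $O_k(n^d)$ reduces $k$-\textsc{Clique} on $n$-vertex graphs, or its complement, to instances for finitely many sentences. Consider an output with universe $B$, whose sentence corresponds to $\phi_j$.
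\begin{itemize}
\item If $R$ is not full, the sentence is false.
\item If $r(j)\leq16d$, then $e(j)\leq(16d)^2$. The instance can then be decided in polynomial time, with exponent independent of $k$.
\item Otherwise $|B|^{r(j)}=O_k(n^d)$, so $|B|=O_k(n^{1/16})$. The binary relations then fit in $O_k(n^{1/8})$ bits.
\end{itemize}
Thus, in time $O_k(n^{d'})$ with $d'$ independent of $k$, we can compute a string $z(G)$ of length $O_k(n^{1/8})$ that determines whether $G$ has a $k$-clique.

We finish with the argument of Fortnow and Santhanam~\cite{FS}. Apply $z$ to disjoint unions of $m$-tuples of $m$-vertex graphs. For large $m$, it takes at most $2^m$ values on these. Let $Y$ be a nonempty set of $m$-vertex graphs without a $k$-clique. Some value is taken on at least $(|Y|/2)^m$ tuples from $Y^m$. So at least half of $Y$ occurs in tuples with that value.

Start with all such graphs, and repeatedly remove the ones covered in this way. This gives a list of at most $m^2+1$ values. An $m$-vertex graph has no $k$-clique exactly when it occurs in a tuple whose value is on the list. A nondeterministic circuit can guess the tuple and test this. Its size is polynomial in $m$, with exponent independent of $k$. This contradicts (H).
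\end{proof}

\end{document}
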